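\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\bar\Phi}
\newcommand{\te}{\tilde e}

\begin{document}
\title{Sharp limit theory for the sequential monitoring of\\ high dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"osmann, Stoehr, Heiny and Dette proved a Gumbel limit for a detector that monitors the mean of a $d$-dimensional time series after a training sample of size $m$. They require polynomial growth of $d$ and decaying spatial correlations. We determine when this limit holds. For sub-exponential errors with geometrically decaying temporal dependence, the admissible range is $\log d=o(m^{1/3})$. In this range the Gumbel threshold controls the false alarm probability under every spatial dependence structure. The Gumbel limit holds if and only if it holds for the maximum modulus of one Gaussian vector with the long-run correlations of the data. We also cover open-end monitoring, estimated variances and the usual weights, each weight with its exact range. Approximating the whole distribution of the detector by its Gaussian counterpart, for arbitrary correlations, has a different exact range, namely $\log d=o(m^{1/5})$.
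\end{abstract}

\section{Introduction}

When many data streams are monitored at once, the alarm threshold usually comes from asymptotic theory. One then needs to know how many streams, and how much dependence between them, this theory tolerates.

G\"osmann, Stoehr, Heiny and Dette \cite{GSHD} studied the maximum of $d$ componentwise CUSUM-type detectors in the framework of Chu et al.\ \cite{CSW}, where a stable training sample of size $m$ is available. Their main theorem is a Gumbel limit under the null hypothesis. It assumes that $d$ lies between two powers of $m$, and that the long-run correlations $\rho_{h,i}$ are bounded away from $\pm1$ and of order $o(\log^{-2}|h-i|)$. The horizon is finite and one particular weight function is used.

This paper replaces the conditions on the dimension and on the correlations by sharp ones. For errors with a bounded sub-exponential norm, the results are as follows.
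\begin{enumerate}
\item For every horizon, finite or infinite, and every weight exponent $\gamma\in[0,1/2)$, the Gumbel threshold keeps its level if $\log d=o(m^{(1-2\gamma)/(3-2\gamma)})$. No spatial assumption is needed. Outside this range the false alarm probability can tend to one.
\item In this range we give a necessary and sufficient condition on the correlations for the Gumbel limit. It is implied by Berman's condition $\rho_{h,i}=o(1/\log|h-i|)$ for correlations bounded away from $\pm1$.
\item For the detector of \cite{GSHD} and arbitrary correlations, Gaussian approximation in Kolmogorov distance holds if $\log d=o(m^{1/5})$, and can fail otherwise.
\end{enumerate}
The main tool is a Gaussian comparison whose error is proportional to the expected number of components near the threshold. This number is bounded at the Gumbel threshold, whatever the correlations are.

Section \ref{s2} introduces the detector and Section \ref{s3} states the results. The proofs are in Appendix \ref{sA}, and the Gaussian inequalities they use are listed in Appendix \ref{sB}.

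\medskip
\noindent{\bf Related literature}

\smallskip
\noindent{\bf (A) Monitoring.} The componentwise detector and its open-end theory in fixed dimension are due to \cite{GKD}. Jirak \cite{J15} proved a Gumbel limit for retrospective tests. The closest recent work is by Bastian et al.\ \cite{BTDK}. They obtain an open-end Gaussian approximation for a related multiscale detector, for sub-Gaussian vectors that are independent in time and $\log d\le m^c$ with $c<1/12$. Their range is smaller for stronger weights.

\smallskip
\noindent{\bf (B) Gaussian approximation.} For sums of independent vectors with arbitrary covariance, the range $\log d=o(m^{1/5})$ of \cite{CCKK22} was recently extended to $\log d\le m^c$, $c<1/3$, in \cite{CCKK26}; see also \cite{GZ}, and \cite{MD} for relative errors. Theorem \ref{sharp}(b) shows that this extension has no analogue for the time series considered here. The bounds of \cite{CCW} under physical dependence require at least $\log d=o(m^{1/7})$.

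In dimension one, Jirak \cite{J26} proves moderate deviations with the optimal error rate up to $o(m^{1/6})$ when dependence is measured in an exponential Orlicz norm. Under assumptions like ours his Theorem 2.6 reaches $m^{1/10-\delta}$, which corresponds to $\log d\le m^{1/5-2\delta}$.

Our proofs use Slepian--Stein interpolation \cite{Ro,CCK13} and a self-bounding step in the spirit of \cite{CFS}. Logistic smoothing, and Gaussian integration by parts to lower the order of a derivative, are also used in \cite{CCKK26}. Other borrowed ideas are credited where they occur.

\section{The monitoring scheme}\label{s2}

We observe $X_{t,h}=\mu_{t,h}+e_{t,h}$ for $t\ge1$ and $h=1,\dots,d$, with centered errors $e_{t,h}$. Monitoring takes place at the times $m+k$, $1\le k\le Tm$, where $T\in(0,\infty]$ is fixed. Throughout we work under the null hypothesis that $\mu_{t,h}$ does not depend on $t$.

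Let $\hat\mu_i^j(h)$ be the mean of $X_{i,h},\dots,X_{j,h}$. The long-run variances and correlations are
\[
\sigma_h^2=\sum_{t\in\mathbb Z}\Cov(e_{0,h},e_{t,h}),\qquad
\rho_{h,i}=\frac1{\sigma_h\sigma_i}\sum_{t\in\mathbb Z}\Cov(e_{0,h},e_{t,i}).
\]
For $\gamma\in[0,1/2)$ let $w_\gamma(t)=(1+t)^{-1}\{t/(1+t)\}^{-\gamma}$ and
\[
\cT_{m,d}=\max_{h\le d}\ \sup_{1\le k\le Tm}\ \max_{0\le j<k}
w_\gamma(k/m)\frac{k-j}{\sqrt m\,\sigma_h}\big|\hat\mu_{m+j+1}^{m+k}(h)-\hat\mu_1^{m+j}(h)\big| .
\]
A false alarm occurs if $\cT_{m,d}$ exceeds the threshold. We write $\widehat\cT_{m,d}$ when $\sigma_h$ is replaced by an estimator $\hat\sigma_h$. The case treated in \cite{GSHD} is $T<\infty$, $\gamma=0$. Their Remark 2.1 leaves $\gamma>0$ open.

Put $q=T/(1+T)$, with $q=1$ for $T=\infty$. Let $\Lambda(x)=\exp(-e^{-x})$, let $\bP$ be the standard normal tail function, and define
\[
c_\gamma=\frac{8(1-\gamma)}{1-2\gamma},\qquad
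u_d(x)=\sqrt{2\log d}+\frac{x+\log c_\gamma-\frac12\log(4\pi\log d)}{\sqrt{2\log d}} .
\]
Then $c_\gamma d\,\bP(u_d(x))\to e^{-x}$. Let $v_d(x)$ be the same expression with $2$ in place of $c_\gamma$. The norming sequences are
\[
a_d=q^{\gamma-1/2}\sqrt{2\log d},\qquad b_d=q^{1/2-\gamma}u_d(0).
\]
For $\gamma=0$ they agree with those of \cite{GSHD}.

\section{Main results}\label{s3}

As in \cite{GSHD}, let $e_{t,h}=g_h(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d.\ innovations. The whole array may depend on $m$. The physical dependence coefficients \cite{Wu} are $\vartheta_{t,h,p}=\|e_{t,h}-e_{t,h}'\|_p$, where $e'_{t,h}$ is obtained by replacing $\varepsilon_0$ with an independent copy. We write $L=\log(dm)$.

\begin{assump}[Tails]\label{aS}
There are $B_m\ge1$ and a constant $C_e$ with $\max_h\E\exp(|e_{0,h}|/B_m)\le C_e$.
\end{assump}

\begin{assump}[Temporal dependence]\label{aT}
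There are constants $p>2$, $\beta\in(0,1)$ and $C_\vartheta,c_\sigma>0$ with $\max_h\vartheta_{t,h,p}\le C_\vartheta\beta^t$ for all $t\ge0$, and $\min_h\sigma_h\ge c_\sigma$.
\end{assump}

\begin{assump}[Dimension]\label{aD}
$d=d_m\to\infty$ and $\chi_m:=B_mL^{3/2-\gamma}/m^{1/2-\gamma}\to0$.
\end{assump}

For $\gamma=0$ the last condition reads $B_m^2\log^3(dm)=o(m)$. All three assumptions then follow from those of \cite{GSHD}, which include $d\le Cm^D$, $p>2D+4$ and $B_m\le m^B$ with $B<3/8$.

\subsection{Asymptotic quantiles}

We begin with the limiting model. Let $W=(W_1,\dots,W_d)$ be a Brownian motion with standard components and correlation matrix $(\rho_{h,i})$, which may depend on $d$ and may be singular. Put
\[
Z_h=W_h(1),\qquad M_h=\sup_{0\le s<t\le1}\frac{|W_h(t)-W_h(s)|}{t^\gamma},\qquad \cM_d=\max_{h\le d}M_h .
\]
The relevant spatial condition is that $\max_h|Z_h|$ has the same limit as under independence:
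\begin{equation}\label{G}
\Pb\Big(\max_{h\le d}|Z_h|\le v_d(x)\Big)\to\Lambda(x)\quad\text{for all }x\in\mathbb R.
\end{equation}
It involves neither $T$ nor $\gamma$.

\begin{theorem}\label{gauss}
As $d\to\infty$ the following hold.
\begin{enumerate}
\item[(a)] $\liminf\Pb(\cM_d\le u_d(x))\ge\Lambda(x)$ for all $x$.
\item[(b)] $\Pb(\cM_d\le u_d(x))\to\Lambda(x)$ for all $x$ if and only if \eqref{G} holds.
\item[(c)] Condition \eqref{G} holds if, for constants $\rho_+\in(0,1)$ and $0<\Delta<1-\rho_+$,
\begin{equation}\label{SD}
\max_{h\ne i}|\rho_{h,i}|\le\rho_+\qquad\text{and}\qquad\max_{|h-i|>d^\Delta}|\rho_{h,i}|=o(1/\log d).
\end{equation}
It can fail if $\Delta=1-\rho_+$, or if $o$ is replaced by $O$.
\end{enumerate}
\end{theorem}

Condition \eqref{SD} is weaker than the spatial assumptions of \cite{GSHD} and than Berman's condition \cite{Be}. The next theorem is our main result.

\begin{theorem}\label{main}
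Let $T\in(0,\infty]$ and $\gamma\in[0,1/2)$, and let Assumptions \ref{aS}--\ref{aD} hold. Then, under arbitrary spatial dependence,
\begin{equation}\label{merge}
\Pb\big(a_d(\cT_{m,d}-b_d)\le x\big)-\Pb\big(\cM_d\le u_d(x)\big)\to0\quad\text{for every }x\in\mathbb R .
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] $\limsup\Pb\big(\cT_{m,d}>b_d+\Lambda^{-1}(1-\alpha)/a_d\big)\le\alpha$ for all $\alpha\in(0,1)$.
\item[(b)] $a_d(\cT_{m,d}-b_d)$ converges weakly to the Gumbel law $\Lambda$ if and only if \eqref{G} holds.
\end{enumerate}
\end{theorem}

The theorem clearly extends to $\widehat\cT_{m,d}$ if $\max_h|\hat\sigma_h-\sigma_h|=o_\Pb(1/\log d)$. We can also cover the whole range without assuming this, using a block difference estimator in the style of \cite{WZ}. Let $\ell$ be even and cut the training sample into $n=\lfloor m/\ell\rfloor$ blocks of length $\ell$. Let $A_{b,h}$ be the sum of $X_{t,h}$ over the first half of block $b$ minus the sum over its second half. Put $\hat\sigma_h^2=(n\ell)^{-1}\sum_{b\le n}A_{b,h}^2$.

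\begin{corollary}\label{stud}
If $L/\ell\to0$ and $B_m^2L^2\ell/m\to0$, then Theorem \ref{main} holds for $\widehat\cT_{m,d}$.
\end{corollary}

Such an $\ell$ always exists under Assumption \ref{aD}. For bounded $B_m$ one may take $\ell\asymp m^{1/3}$.

\subsection{Quantiles from the Gaussian model}

When \eqref{G} fails, the Gumbel threshold may be conservative. One would then like to use the quantiles of $\cM_d$, which is the idea behind the bootstrap in \cite{GSHD}. This calls for an approximation that is uniform in the threshold.

\begin{theorem}\label{unif}
Let $T<\infty$ and $\gamma=0$. If Assumptions \ref{aS} and \ref{aT} hold and $B_m^2L^5=o(m)$, then, under arbitrary spatial dependence,
\begin{equation}\label{kolm}
\sup_{y\in\mathbb R}\big|\Pb(\cT_{m,d}\le y)-\Pb(\sqrt q\,\cM_d\le y)\big|\to0 .
\end{equation}
\end{theorem}

\subsection{Optimality of the dimension conditions}

\begin{theorem}\label{sharp}
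Let $p>2$, and let $B_m\ge1$ and $d\ge(mB_m)^{8p}$ be given sequences.
\begin{enumerate}
\item[(a)] Let $T\in(0,\infty]$ and $\gamma\in[0,1/2)$. If $\liminf\chi_m>0$, there is an array with independent components that satisfies Assumptions \ref{aS} and \ref{aT} and for which $a_d(\cT_{m,d}-b_d)\to\infty$ in probability.
\item[(b)] Let $T<\infty$, $\gamma=0$ and $L=o(m)$. If $\liminf B_m^2L^5/m>0$, there is an array that satisfies Assumptions \ref{aS} and \ref{aT} and for which the supremum in \eqref{kolm} is eventually at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $B_m\le m^B$ with $B<1/2-\gamma$, the side condition on $d$ holds automatically for large $m$, because the hypotheses force $\log d$ to exceed a power of $m$. Passing to subsequences, the growth conditions of Theorems \ref{main} and \ref{unif} are then necessary and sufficient for their conclusions to hold for all arrays satisfying Assumptions \ref{aS} and \ref{aT}. A particular array may of course allow a larger $d$. We do not treat the uniform approximation for $\gamma>0$ or $T=\infty$, nor the estimation of $(\rho_{h,i})$.
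\end{remark}

\appendix
\section{Proofs of the main results}\label{sA}

Unless stated otherwise, $C$ and $c$ depend only on $T$, $\gamma$ and the constants in Assumptions \ref{aS} and \ref{aT}. Inequalities are meant for large $m$. We write $B=B_m$ and $\|\xi\|_{\exp}=\inf\{t>0:\E e^{|\xi|/t}\le2\}$, which is comparable to $\sup_{r\ge1}\|\xi\|_r/r$. The letter $\mathcal N$ denotes an independent standard normal variable.

\subsection{Preliminary results}

Let $\nu=\lceil C_0L\rceil$ and $\te_{t,h}=\E[e_{t,h}\mid\varepsilon_{t-\nu+1},\dots,\varepsilon_t]/\sigma_h$. Then $\|e_{t,h}/\sigma_h-\te_{t,h}\|_p\le C\beta^\nu$. For a large constant $C_0$, the long-run covariances of $\te$ are $\rho_{h,i}+O(1/m)$, and the maximal ergodic inequality gives
\begin{equation}\label{red}
\Pb\Big(\max_h\sup_{n\ge1}\frac1n\sum_{t=1}^n|e_{t,h}/\sigma_h-\te_{t,h}|>m^{-2}\Big)\le Cdm^2\beta^\nu\to0 .
\end{equation}
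Outside this event, replacing $e_{t,h}/\sigma_h$ by $\te_{t,h}$ changes each componentwise detector by $O(1/m)=o(L^{-1/2})$. This is negligible in all arguments below, so we work with $\te$. By Jensen's inequality it inherits the tail and dependence bounds, up to constants.

\begin{lemma}\label{mom}
Let $|c_t|\le1$ and $S_n^*=\max_{k\le n}|\sum_{t=1}^kc_t\te_{t,h}|$.
\begin{enumerate}
\item[(a)] $\|S_n^*\|_p\le C\sqrt n$, $\ \|S_n^*\|_{p+2}\le CB^{1/2}\sqrt n$ and $\|S_n^*\|_{2p+4}\le CB^{3/4}\sqrt n$.
\item[(b)] For $k=2,3,4$, the joint cumulant of $\te_{t_1,h_1},\dots,\te_{t_k,h_k}$ is at most $CB^{k-2}\beta^{g/2}$ in modulus, where $g$ is the largest gap between consecutive ordered times.
\item[(c)] $\|S_n^*\|_r\le C(\sqrt{rn}+rB\min\{n,\nu\})$ for all $r\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r$ and $\alpha\in(0,1)$ with $\alpha r<p$. H\"older's inequality and Assumption \ref{aS} give $\vartheta_{t,h,r}\le CB^{1-\alpha}\beta^{\alpha t}$. The martingale projection of $\te_{t,h}$ at time $t-j$ has $L^r$ norm at most $C\vartheta_{j,h,r}$ \cite{Wu}. The inequalities of Doob and Burkholder therefore give $\|S_n^*\|_r\le C\sqrt n\sum_j\vartheta_{j,h,r}$. This proves (a), with $\alpha=1/2$ and $\alpha=1/4$ for the last two bounds.

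For (b), let the largest gap be $(t,t+g)$ with $g\ge1$. Replace each variable after the gap by its conditional expectation given $(\varepsilon_s)_{s>t}$. The cumulant then vanishes by independence. Taking $\alpha=2/k$ (or Assumption \ref{aT} directly if $k=2$), each variable has $L^k$ norm at most $CB^{1-2/k}$ and has changed by at most $CB^{1-2/k}\beta^{2g/k}$. Multilinearity gives (b).

Part (c) follows from the triangle inequality if $n\le\nu$. Otherwise cut $\{1,\dots,n\}$ into pieces of length $\nu$, the last possibly shorter. Let $\xi_i$ be the sum and $\xi_i^*$ the largest absolute partial sum over piece $i$. Then $\|\xi_i^*\|_p\le C\sqrt\nu$ and $\|\xi^*_i\|_{\exp}\le CB\nu$. For $0<\theta\le c/(B\nu)$, H\"older's inequality yields $\E(\xi_i^*)^2e^{\theta\xi_i^*}\le C\nu$. Hence
\[
\E e^{\pm\theta\xi_i}\le e^{C\theta^2\nu},\qquad \E e^{\theta\max_i\xi_i^*}\le e+C\theta^2n .
\]
The odd pieces are independent, and so are the even ones. Doob's inequality gives $\Pb(S_n^*>3y)\le Ce^{C\theta^2n-\theta y}$, so $\|S_n^*\|_r\le C(\theta n+r/\theta)$. Take $\theta=\min\{\sqrt{r/n},c/(B\nu)\}$.
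\end{proof}

For finitely supported sequences $c,c'$, expanding in autocovariances and using (b) gives
\begin{align}
\Cov\Big(\sum_tc_t\te_{t,h},\sum_tc'_t\te_{t,i}\Big)&=\big(\rho_{h,i}+O(\tfrac1m)\big)\sum_tc_tc_t'+O\Big(\max_t|c_t|\sum_t|c'_{t+1}-c'_t|\Big),\label{cov}\\
\Var\Big(\sum_tc_t\te_{t,h}\Big)&=\big(1+O(\tfrac1m)\big)\sum_tc_t^2+O\Big(\sum_t(c_{t+1}-c_t)^2\Big).\label{var}
\end{align}

Suppressing $h$, put $S_n=\sum_{t=1}^n\te_{t,h}$ and
\[
U_k=\sqrt{\frac mq}\Big(\frac{S_{m+k}}{m+k}-\frac{S_m}m\Big),\qquad\tau_k=\frac{k}{q(m+k)},\qquad
\cT_h=\sup_{0\le j<k\le Tm}\frac{|U_k-U_j|}{\tau_k^\gamma}.
\]
Since $(k-j)(\hat\mu_{m+j+1}^{m+k}-\hat\mu_1^{m+j})=(m+k)(\hat\mu_1^{m+k}-\hat\mu_1^{m+j})$, we have $\cT_{m,d}=q^{1/2-\gamma}\max_h\cT_h$. For $T=\infty$ we allow $k=\infty$, with $S_\infty/\infty=0$ and $\tau_\infty=1$. By the ergodic theorem this does not change $\cT_h$.

The coefficient $c_{k,t}$ of $\te_{t,h}$ in $U_k$ satisfies $|c_{k,t}|\le C\sqrt m/\max\{m,t\}$ and has at most three jumps in $t$. Direct computation gives $\sum_tc_{j,t}c_{k,t}=\min\{\tau_j,\tau_k\}$. By \eqref{cov}, the covariances of the $U_k$, within and across components, are those of the $W_h(\tau_k)$ up to $O(1/m)$.

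\subsection{A comparison inequality}

Let $\psi(v)=e^v/(1+e^v)$, so that $\psi(v+y)\le e^{|y|}\psi(v)$. Let $(\cF_b)_{b\in\mathbb Z}$ be $\sigma$-fields such that two subfamilies are independent whenever their index sets have distance at least $2$. Let $Y_b=(Y_{b,a})_{a\in\cA}$, with $\cA$ finite, be centered and $\cF_b$-measurable, and zero for all but finitely many $b$. Write $Y_J=\sum_{b\in J}Y_b$ and $Y=Y_{\mathbb Z}$. We call the array \emph{$\chi$-small} if
\begin{equation}\label{small}
\max_{b,a}\|Y_{b,a}\|_{\exp}\le\chi,\qquad\sum_b\max_a\|Y_{b,a}\|_{p+2}^4\le\chi,\qquad\sum_b\max|\E Y_{b,a}Y_{b',a'}Y_{b'',a''}|\le\chi .
\end{equation}
The last maximum is over all $a,a',a''$ and $|b'-b|,|b''-b|\le2$. Fix $r_0$ with $1<r_0<(p+2)/4$. In this subsection the array is $\chi$-small with $\chi\le\chi_0(p)$, and $C$ depends only on $p$.

\begin{lemma}[Decoupling]\label{dec}
Let $I\subset\mathbb Z$ be a union of at most two intervals. Let $H\ge0$ be measurable with respect to $(\cF_b)_{b\in I}$, and let $\zeta$ be independent of $(\cF_b)_{b\in\mathbb Z}$. Then
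\[
\E\big[H\psi(Y_{I^c,a}+\zeta)\big]\le2e\,\|H\|_{r_0}\max_{J\subset\mathbb Z}\E\psi(Y_{J,a}+\zeta).
\]
\end{lemma}

\begin{proof}
Let $D_j$ be the sum of $|Y_{b,a}|$ over the at most four $b$ at distance $j$ from $I$. Let $J_j$ be the set of $b$ at distance greater than $j$, and put $\omega_j=e^{D_j}1\{D_j>1\}$. Considering the first $j\ge1$ with $D_j\le1$, we get
\[
\psi(Y_{I^c,a}+\zeta)\le e\sum_{j\ge1}\psi(Y_{J_j,a}+\zeta)\,\omega_1\cdots\omega_{j-1}.
\]
The factor $\psi(Y_{J_j,a}+\zeta)$ is independent of $H\omega_1\cdots\omega_{j-1}$. The $\omega_i$ with odd $i$ are independent, and so are those with even $i$. With $r_1=2r_0/(r_0-1)$, H\"older's inequality gives $\E H\omega_1\cdots\omega_{j-1}\le\|H\|_{r_0}\prod_{i<j}\|\omega_i\|_{r_1}$. For small $\chi_0$ we have $\|\omega_i\|_{r_1}\le1/2$. Sum over $j$.
\end{proof}

\begin{lemma}[Comparison]\label{comp}
Let $f(v)=\prod_a(1-\psi(v_a))$ and $z\in\mathbb R^\cA$. Let $w_a\ge\max_J\Var Y_{J,a}$ and $Q_a=\sup_{0\le w\le w_a}\E\psi(\sqrt w\mathcal N-z_a)$.
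\begin{enumerate}
\item[(a)] $\E\psi(Y_{J,a}-z_a)\le2Q_a$ for all $J$ and $a$.
\item[(b)] If $\Gamma$ is centered Gaussian, $\Var\Gamma_a\le w_a$, and $\Cov\Gamma$ and $\Cov Y$ differ entrywise by at most $\chi'$, then
\[
|\E f(Y-z)-\E f(\Gamma-z)|\le C(\chi+\chi')\sum_aQ_a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each derivative of $1-\psi$ is $\psi(1-\psi)$ times a polynomial in $\psi$. With $\Sigma=\sum_a\psi(v_a)$ we have $f\le e^{-\Sigma}$. Hence, for $k\le4$,
\begin{equation}\label{der}
\sum_{a_2,\dots,a_k}|\partial_a\partial_{a_2}\cdots\partial_{a_k}f(v)|\le C\psi(v_a)(1+\Sigma)^3e^{-\Sigma}\le C\psi(v_a).
\end{equation}

\emph{Step 1: expansion.} Let $\zeta$ be an independent random vector and let primes denote an independent copy of the array. Fix $b$. Put $A_j=\sum_{|b'-b|\le j}Y_{b'}$, $V=Y+\zeta$ and $V_j=V-A_j$. Write $\approx$ for equality up to Taylor remainders that involve $D^4f$. Then
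\begin{align*}
Df(V)[Y_b]&\approx Df(V_1)[Y_b]+D^2f(V_2)[Y_b,A_1]+D^3f(V_3)[Y_b,A_1,A_2-A_1/2],\\
D^2f(V)[Y_b',A_1']&\approx D^2f(V_2)[Y_b',A_1']+D^3f(V_3)[Y_b',A_1',A_2].
\end{align*}
In every term on the right, $V_j$ is independent of the directions. The first term of the first line and the last term of the second line have mean zero. The two second order terms have equal means. Since $\sum_b\E\,Y_b\otimes A_1=\Cov Y$,
\begin{equation}\label{exp}
\E\,Df(V)[Y]-\E D^2f(V):\Cov Y\approx\sum_b\E D^3f(V_3):\E\big[Y_b\otimes A_1\otimes(A_2-A_1/2)\big],
\end{equation}
where the colon denotes contraction of tensors.

By \eqref{der}, the remainders for block $b$ contribute at most $C\sum_a\E[\psi(V_{3,a})e^{\bar A_a}\bar A_a^4]$, where $\bar A_a=\sum_{|b'-b|\le3}(|Y_{b',a}|+|Y'_{b',a}|)$. H\"older's inequality gives $\|e^{\bar A_a}\bar A_a^4\|_{r_0}\le C\|\bar A_a\|_{p+2}^4$. We apply Lemma \ref{dec} to these remainders, after adjoining each $Y_b'$ to $\cF_b$. We apply \eqref{der} to the right side of \eqref{exp}. By \eqref{small},
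\begin{equation}\label{stein}
\big|\E\,Df(V)[Y]-\E D^2f(V):\Cov Y\big|\le C\chi\sum_a\max_J\E\psi(Y_{J,a}+\zeta_a).
\end{equation}
For the array $(\theta Y_b1\{b\in J\})_b$ with $0\le\theta\le1$, the same bound holds with $\theta^3\chi$ in place of $\chi$.

\emph{Step 2: proof of (a).} Let $P_a\le1$ be the supremum of $\E\psi(\theta Y_{J,a}+\sqrt w\mathcal N-z_a)$ over all $J$, $\theta\in[0,1]$ and $0\le w\le(1-\theta^2)w_a$. Fix such a triple $(J,\theta_0,w)$. For $0\le\theta\le\theta_0$ put
\[
\varphi(\theta)=\E\psi\Big(\theta Y_{J,a}+\sqrt{w+(\theta_0^2-\theta^2)\Var Y_{J,a}}\;\mathcal N-z_a\Big).
\]
The Gaussian part has variance at most $(1-\theta^2)w_a$. Gaussian integration by parts and \eqref{stein} for the single coordinate $a$ give $|\varphi'|\le C\chi P_a$. Since $\varphi(0)\le Q_a$, we get $P_a\le Q_a+C\chi P_a$. Thus $P_a\le2Q_a$.

\emph{Step 3: proof of (b).} Take $\Gamma$ independent of the array and let $R=\theta Y+\sqrt{1-\theta^2}\,\Gamma-z$. Then
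\[
\tfrac d{d\theta}\E f(R)=\E Df(R)[Y]-\theta\,\E D^2f(R):\Cov\Gamma .
\]
By \eqref{der} and \eqref{stein} this is at most $C(\chi+\chi')\sum_aP_a$ in modulus.
\end{proof}

\subsection{Discretization}\label{sdisc}

Let Assumptions \ref{aS}--\ref{aD} hold and let $u\sim\sqrt{2\log d}$. Choose $\ell\ge\nu$ with $B^2L^2\ell=o(m)$; the choice $\ell=\nu$ is admissible. Block $b$ is $\{(b-1)\ell+1,\dots,b\ell\}$, and $\cF_b$ is generated by the $\te_{t,h}$ with $t$ in this block.

\emph{Early times.} Let $t_*\le1/4$ and let $\cT_h^0$ be the part of the supremum $\cT_h$ with $\tau_k\le2t_*$. For such $k$ we have $k\le4t_*m$ and $\tau_k\ge k/(2m)$. For $n\le2m$, Lemma \ref{mom}(c) gives
\[
\big\|\max_{k\le n}|U_k|\big\|_r\le Cm^{-1/2}\big(\sqrt{rn}+rB\min\{n,\nu\}\big).
\]
We multiply by $(m/n)^\gamma$ and sum over dyadic $n$ if $\gamma>0$, and use a single $n$ if $\gamma=0$. This gives
\[
\|\cT_h^0\|_r\le C\big(\sqrt r\,t_*^{1/2-\gamma}+rB\nu^{1-\gamma}m^{\gamma-1/2}\big).
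\]
For $r=u^2$ the bound is at most $Cu(t_*^{1/2-\gamma}+\chi_m)$. By Markov's inequality we can fix a constant $t_*$ such that
\begin{equation}\label{early}
\Pb(\cT_h^0>u/2)\le e^{-u^2}=o(1/d).
\end{equation}

\emph{The grid.} Fix $\eta\in(0,1]$ and put $N=\lceil u^2/\eta\rceil$. Choose $0=k_0<\dots<k_N=\lfloor Tm\rfloor$ with $t_i:=\tau_{k_i}=i/N+O(1/m)$. Let $\cA_h$ consist of all $a=(h,i,j,\pm)$ with $0\le i\le j\le N$ and $j\ge t_*N$, and let $\cA=\bigcup_h\cA_h$. Define
\[
V_a=\pm\frac{U_{k_j}-U_{k_i}}{t_j^\gamma},\qquad\kappa_a=(1-2\gamma)\frac{N-j+i}N,\qquad p_a=\bP(u)e^{-\kappa_au^2/8}.
\]
Summing two geometric series gives
\begin{equation}\label{sum}
\sum_{a\in\cA_h}p_a\le C\eta^{-2}\bP(u).
\end{equation}

Cell $i$ is $(n_-,n_+]=(m+k_{i-1},m+k_i]$. Put
\[
R_i=2\sqrt{m/q}\sup_{n_-<n\le n_+}|S_n-S_{n_-}|/n,\qquad R_a=t_j^{-\gamma}(R_i+R_{i+1}+R_j+R_{j+1}),
\]
with $R_0=R_{N+1}=0$. If $1/n=\alpha/n_-+(1-\alpha)/n_+$, then
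\[
\frac{S_n}n-\alpha\frac{S_{n_-}}{n_-}-(1-\alpha)\frac{S_{n_+}}{n_+}=\frac{S_n-S_{n_-}}n-(1-\alpha)\frac{S_{n_+}-S_{n_-}}{n_+}.
\]
So within cell $i$, $U_k$ differs by at most $R_i$ from a convex combination of $U_{k_{i-1}}$ and $U_{k_i}$. Replacing each pair of times by adjacent grid points gives
\begin{equation}\label{sand}
\max_{a\in\cA_h}V_a\le\cT_h\le\max\Big\{\cT_h^0,\ (1+C\eta/u^2)\max_{a\in\cA_h}(V_a+R_a)\Big\}.
\end{equation}

For fixed $K\ge3$, let $Y_{b,a}$ be the contribution of block $b$ to the linear form $KuV_a$.

\begin{lemma}\label{grid}
There are constants $\eta_0,c,C$, not depending on $K$, $\eta$ or $\delta$, such that the following hold for fixed $\eta\le\eta_0$ and $\delta\ge0$.
\begin{enumerate}
\item[(a)] The array $(Y_b)$ is $o(1)$-small. In Lemma \ref{comp} one may take $w_a=K^2\{u^2(1-\kappa_a)+C\}$, and then $Q_a\le Cp_a$ whenever $z_a\ge Ku^2$.
\item[(b)] $\Pb(V_a+R_a>u,\ uR_a\ge\delta)\le Ce^{-c\delta/\sqrt\eta}p_a$.
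\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficients of $Y_{b,a}$ are bounded by $\lambda_b=CKu\sqrt m/\max\{m,b\ell\}$. By Lemma \ref{mom}, the three quantities in \eqref{small} are at most constant multiples of
\begin{gather*}
\lambda_1(\sqrt\ell+B\nu)\le CK\frac{\sqrt{L\ell}+BL^{3/2}}{\sqrt m},\\
\sum_{b\ge1}\lambda_b^4B^2\ell^2\le CK^4\frac{B^2L^2\ell}m,\qquad\sum_{b\ge1}\lambda_b^3B\ell\le CK^3\frac{BL^{3/2}}{\sqrt m}.
\end{gather*}
All three tend to zero.

For $0\le s\le t\le1$, concavity gives $(t-s)/t^{2\gamma}\le1-(1-2\gamma)(1-t+s)$. Hence the squared coefficients of $V_a$ sum to at most $1-\kappa_a+O(1/m)$. Restricting to a set of blocks creates jumps only at block boundaries, and $\sum_b\lambda_b^2\le CK^2u^2/\ell\le CK^2$. So \eqref{var} justifies the choice of $w_a$.

For $w\le1-\kappa_a+C/u^2$ and $y\ge0$ we claim that
\begin{equation}\label{gt}
\Pb(\sqrt w\mathcal N>u-y/u)\le Ce^{2y}p_a .
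\end{equation}
For $y\le u^2/2$ this follows from $\bP(x)\le x^{-1}e^{-x^2/2}$ and $1/w\ge2-w$. For larger $y$ the right side exceeds one. Since $\psi(v)\le\min\{1,e^v\}$, we obtain $Q_a\le C\int_0^\infty Ke^{-Ky}e^{2y}p_a\,dy\le Cp_a$.

(b) We have $m(1/n_--1/n_+)\le2/N$. If $n_+\le2n_-$, apply Lemma \ref{mom}(c) to the cell. Otherwise $m/n_-\le4/N$, and we apply it on each range $2^ln_-<n\le2^{l+1}n_-$ and sum over $l\ge0$. In both cases
\[
\|uR_i\|_{\exp}\le Cu(N^{-1/2}+B\nu/\sqrt m)\le C\sqrt\eta .
\]
Take $K=3$ and let $I$ be the set of blocks that meet the cells entering $R_a$. On each cell the coefficient of $V_a$ is constant and at most $C\sqrt m/n_+$. Thus $|Y_{I,a}|$ is at most $CuR_a$ plus the contributions of at most four partial blocks, and $\|Y_{I,a}\|_{\exp}\le C\sqrt\eta$.

The indicator of the event in (b) is at most $2H\psi(Y_{I^c,a}-3u^2)$, where $H=e^{|Y_{I,a}|+3uR_a}1\{uR_a\ge\delta\}$. For small $\eta_0$ we have $\|H\|_{r_0}\le Ce^{-c\delta/\sqrt\eta}$. Now apply Lemma \ref{dec} and Lemma \ref{comp}(a).
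\end{proof}

\emph{The Brownian counterpart.} Put $V_a^W=\pm\{W_h(j/N)-W_h(i/N)\}/(j/N)^\gamma$. Let $R_i$ now be the largest deviation of $W_h$ from its linear interpolant on $[(i-1)/N,i/N]$. For all large $u$, \eqref{early}, \eqref{sand} and Lemma \ref{grid}(b) hold for $M_h$ and $V^W$. Indeed, \eqref{early} follows from scaling and the Gaussian tail of $M_h$. The $R_i$ are independent of $V^W$ and satisfy $\|uR_i\|_{\exp}\le C\sqrt\eta$, so \eqref{gt} gives the bound in Lemma \ref{grid}(b).

\subsection{Proof of Theorem \ref{gauss}}

The first lemma uses the standard localization method for Gaussian extremes \cite{Pi}.

\begin{lemma}\label{tail}
As $u\to\infty$, $\Pb(M_1>u)\sim c_\gamma\bP(u)$. Moreover,
\[
\lim_{y\to\infty}\limsup_{u\to\infty}\Pb(M_1>u,\ |Z_1|\le u-y/u)/\bP(u)=0 .
\]
\end{lemma}

\begin{proof}
Fix $A>0$ and put $\epsilon=A/u^2$. Use the Brownian discretization with $\eta=\eta_0$ and $\delta=0$ at level $u-C/u$. A pair $(s,t)$ outside $[0,\epsilon]\times[1-\epsilon,1]$ is either an early pair or adjacent to a grid pair with $\kappa_au^2\ge cA-C$. So these pairs produce an exceedance of $u$ with probability at most $Ce^{-cA}\bP(u)$.

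For the remaining pairs, let $Z_0=W_1(1-\epsilon)-W_1(\epsilon)$ and, for $0\le r\le A$,
\[
B_1(r)=u\{W_1(\epsilon)-W_1(\epsilon-r/u^2)\},\qquad B_2(r)=u\{W_1(1-\epsilon+r/u^2)-W_1(1-\epsilon)\}.
\]
These are standard Brownian motions, independent of each other and of $Z_0$. Uniformly, $u^2t^\gamma=u^2-\gamma u^2(1-t)+o(1)$. So an exceedance $W_1(t)-W_1(s)>ut^\gamma$ occurs exactly when $u(Z_0-u)+\Xi>o(1)$, where
\[
\Xi=\max_rB_1(r)+\max_r\{B_2(r)+\gamma(A-r)\}.
\]
We have $\Pb(Z_0>u-y/u)/\bP(u)\to e^{y-A}$, with domination as in \eqref{gt}. Hence the probability of this event, divided by $\bP(u)$, tends to $\E e^{\Xi-A}$. By the Cameron--Martin formula and time reversal,
\[
\E e^{\Xi-A}=\E\exp\max_{r\le A}\{B_1(r)-r\}\cdot\E\exp\max_{r\le A}\{B_2(r)-(1-\gamma)r\}.
\]
The supremum of $B_1(r)-\mu r$ over $r\ge0$ is exponential with rate $2\mu$. So the product tends to $2\cdot2(1-\gamma)/(1-2\gamma)=c_\gamma/2$ as $A\to\infty$. Downward exceedances contribute the same amount. Both kinds occur together only if $\max|B_1|+\max|B_2|\ge cu^2$, which has probability $o(\bP(u))$. This proves the first claim.

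An upward exceedance with $Z_1\le u-y/u$ requires $\Xi-B_1(A)-B_2(A)\ge y-1$. Its probability is at most $C\bP(u)\E[e^{2\Xi};\Xi-B_1(A)-B_2(A)\ge y-1]$. Let $y\to\infty$ and then $A\to\infty$.
\end{proof}

Part (a) of the theorem follows, because (B1) gives $\Pb(\cM_d\le u_d(x))\ge\Pb(M_1\le u_d(x))^d\to\Lambda(x)$. For part (b) we first show that asymptotic equality here forces the extreme components to be nearly uncorrelated.

\begin{lemma}\label{orth}
Let either $\xi_h=M_h$ for all $h$, or $\xi_h=|Z_h|$ for all $h$. Let $v$ satisfy $\pi:=\Pb(\xi_1>v)\sim\lambda/d$ with $\lambda\in(0,\infty)$, and put $\cE=\{h:\xi_h>v\}$. If $\Pb(\cE=\emptyset)\to e^{-\lambda}$, then for every $\delta\in(0,1)$
\[
\Pb\big(|\rho_{h,i}|>\delta\text{ for some distinct }h,i\in\cE\big)\to0 .
\]
\end{lemma}

\begin{proof}
By (B1), uniformly in $I\subset\{1,\dots,d\}$,
\begin{equation}\label{void}
(1-\pi)^{|I|}\le\Pb(\cE\cap I=\emptyset)\le\Pb(\cE=\emptyset)(1-\pi)^{|I|-d}=(1+o(1))(1-\pi)^{|I|}.
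\end{equation}
Average over sets $I$ that contain each index independently with probability $1-\theta$. This gives $\E\theta^{|\cE|}\to e^{-(1-\theta)\lambda}$, so $|\cE|$ is asymptotically Poisson with mean $\lambda$.

Let $I_h=\{i:|\rho_{h,i}|>\delta\}$. For $i\in I_h$ write $W_i=\rho_{h,i}W_h+(1-\rho_{h,i}^2)^{1/2}W_i'$ with a standard Brownian motion $W_i'$. Since $\xi_i$ is a seminorm of $W_i$, for small $c=c(\delta)$
\[
\Pb(\cE\cap I_h\ne\emptyset)\le\Pb(\xi_1>cv)+d\,\Pb\big(\xi_1>(1-c)v/\sqrt{1-\delta^2}\big)\to0 .
\]
With \eqref{void} this gives $\max_h|I_h|=o(d)$.

The variable $2^{-|\cE\setminus I_h|}$ is an average of indicators of symmetric convex events. Hence (B1) gives
\[
\E\sum_{h\in\cE}2^{-|\cE\setminus I_h|}\le\pi\sum_h\E2^{-|\cE\setminus I_h|}\to\lambda e^{-\lambda/2}=\lim\E\sum_{h\in\cE}2^{1-|\cE|}.
\]
The first random sum is at least the last one. On the event in the statement it exceeds it by at least $2^{1-|\cE|}$. Since $|\cE|$ is tight, this event has vanishing probability.
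\end{proof}

\begin{proof}[Proof of (b)]
Fix $x$ and $y>0$. Put $u=u_d(x)$, $v=u_d(x-y)$ and $\cE=\{h:|Z_h|>v\}$. Suppose that one of the two statements in (b) holds. Since $|Z_h|\le M_h$, Lemma \ref{orth} shows in either case that the correlations within $\cE$ tend to zero in probability. Also, $|\cE|$ is tight.

Define $g(z)=1$ for $|z|\le v$, and $g(z)=\Pb(M_1\le u\mid Z_1=z)$ otherwise. By (B2), $g$ is even and non-increasing in $|z|$. It vanishes for $|z|>u$.

The bridges $W_h(t)-tZ_h$ are independent of $Z$ and have correlations $\rho_{h,i}$. Among $n$ bridges with correlations at most $\delta\le1/(2n)$ in modulus, the multiple correlation of one with the others is at most $\sqrt{2n}\,\delta$. Repeated use of (B3) gives
\[
\Pb(M_h\le u\text{ for all }h\in\cE\mid Z)=\prod_{h\le d}g(Z_h)+o_\Pb(1).
\]
Write $o_y(1)$ for terms that vanish as $d\to\infty$ and then $y\to\infty$. By Lemma \ref{tail}, $d\,\Pb(M_1>u,|Z_1|\le v)=o_y(1)$. In particular $(\E g(Z_1))^d=\Lambda(x)+o_y(1)$. With $\mathcal S(\phi)=\E\prod_h\phi(Z_h)/(\E\phi(Z_1))^d$, it follows that
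\begin{equation}\label{ratio}
\Pb(\cM_d\le u)=\Lambda(x)\,\mathcal S(g)+o_y(1).
\end{equation}

Next we show that
\begin{equation}\label{mono}
1\le\mathcal S(1_{[-u,u]})\le\mathcal S(g)\le\mathcal S(1_{[-v,v]}).
\end{equation}
For indicators this monotonicity appears in \cite{ACS}. We change one factor at a time. By (B2), the conditional expectation of the other factors given $Z_h$ is even and non-increasing in $|Z_h|$. The laws of $|Z_h|$ reweighted by $1$, $1_{[-u,u]}$, $g$ and $1_{[-v,v]}$ decrease stochastically in this order, because the successive density ratios are non-increasing. This proves \eqref{mono}.

If \eqref{G} holds, then $\mathcal S(1_{[-v,v]})\to1$, and \eqref{ratio} gives $\Pb(\cM_d\le u)\to\Lambda(x)$. Conversely, if the latter holds for all $x$, then \eqref{ratio} and \eqref{mono} give $\mathcal S(1_{[-u,u]})\to1$. This is \eqref{G}, since $u_d(x)=v_d(x+\log(c_\gamma/2))$.
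\end{proof}

\begin{proof}[Proof of (c)]
We compare with a two-level random energy model \cite{De}. Put $v=v_d(x)$. By (B1), only an upper bound for $\Pb(\max|Z_h|\le v)$ is needed.

Take $\Delta<\Delta'<1-\rho_+$ and $n=\lceil d^{\Delta'}\rceil$. Keep $J\sim d/n$ runs of $n$ consecutive indices, at mutual distance greater than $d^\Delta$. Let $r_d$ be the second maximum in \eqref{SD}. Apply (B4) to the $2nJ$ variables $\pm Z_h$:
\[
\Pb(\max|Z_h|\le v)\le\Pb\Big(\sqrt{r_d}\,\mathcal N+\sqrt{1-r_d}\max_{j\le J,\,i\le2n}\zeta_{j,i}\le v\Big).
\]
Here $\zeta_{j,i}=\sqrt{\rho_+}\xi_j+\sqrt{1-\rho_+}\xi_{j,i}$, with independent standard normal $\xi$'s. Since $r_dv^2\to0$, it suffices to show that $\Pb(\max\zeta_{j,i}\le v_d(x))\to\Lambda(x)$ for all $x$.

Given $\zeta_{1,1}>v$, the variable $\xi_1-\sqrt{\rho_+}v$ is asymptotically $N(0,1-\rho_+)$. The other variables in that run are then at most $\{\rho_++\sqrt{(1-\rho_+)\Delta'}+o_\Pb(1)\}v$, which is less than $v$. Hence $\Pb(\max_i\zeta_{1,i}>v)\sim2n\bP(v)$, and independence of the runs gives the claim.

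For $\Delta=1-\rho_+$, take independent runs of length $\lceil d^\Delta\rceil$ with correlation $\rho_+$ inside each run. With probability tending to one, all run factors satisfy $|\xi_j|\le\sqrt{2\rho_+\log d}$. Given $|Z_h|>v_d(0)$, the factor of $h$ satisfies this with probability tending to $1/2$. So $\limsup\Pb(\max|Z_h|>v_d(0))\le1/2<1-\Lambda(0)$.

Finally, take $\rho_{h,i}=1/\log d$ for all $h\ne i$, as in \cite{MY}. Conditioning on the common factor shows that the probability in \eqref{G} tends to $\E\exp\{-e^{-x-1}\cosh(\sqrt2\mathcal N)\}$. By Jensen's inequality this exceeds $\Lambda(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $u=u_d(x)$ and fix $\delta>0$. Constants may now depend on $x$. The covariances of $V$ and $V^W$ differ by $O(1/m)$. Lemma \ref{comp}(b), Lemma \ref{grid}(a) and \eqref{sum} give, for fixed $\eta$ and $K$,
\[
\E f\big(Ku(V-u)-K\delta\big)-\E f\big(Ku(V^W-u)-K\delta\big)\to0 ,
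\]
where scalars are subtracted from every coordinate.

If $\max_aV_a\le u$, the first integrand is at least $1-2e^{-K\delta}\sum_a\psi(Ku(V_a-u))$. By Lemma \ref{comp}(a), this sum has mean at most $C\eta^{-2}$. If $\max_aV_a^W>u+2\delta/u$, the second integrand is at most $e^{-K\delta}$. Letting $m\to\infty$ and then $K\to\infty$ gives
\[
\Pb(\max_h\cT_h\le u)\le\Pb(\max_aV_a\le u)\le\Pb(\max_aV_a^W\le u+2\delta/u)+o(1).
\]

Let $\eta\le c\delta$. Suppose that $\max_aV_a^W\le u+2\delta/u$ but $\cM_d>u+4\delta/u$. Apart from the early events in \eqref{early}, \eqref{sand} then yields an $a$ with $V_a^W+R_a>u$ and $uR_a\ge\delta$. By Lemma \ref{grid}(b) and \eqref{sum}, this has probability at most $C\eta^{-2}e^{-c\delta/\sqrt\eta}+o(1)$. Letting $\eta\to0$, we obtain
\[
\Pb(\max_h\cT_h\le u)\le\Pb(\cM_d\le u+4\delta/u)+o(1).
\]
The same argument applies with $(\max_h\cT_h,V)$ and $(\cM_d,V^W)$ interchanged.

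Both inequalities hold for all $x$ and $\delta$. By Lemma \ref{tail}, for $x<x'$,
\[
\Pb\big(u_d(x)<\cM_d\le u_d(x')\big)\le d\,\Pb\big(u_d(x)<M_1\le u_d(x')\big)\to e^{-x}-e^{-x'}.
\]
Letting $\delta\to0$ proves \eqref{merge}. Parts (a) and (b) now follow from Theorem \ref{gauss}. \qed

\subsection{Proof of Corollary \ref{stud}}

In Section \ref{sdisc} use the block length $\ell$ of the estimator, and let $u=u_d(x)$. Fix $h$; all bounds are uniform in $h$. Let $\alpha_b=uA_{b,h}/\sqrt{n\ell}$, computed from $\te$. These are block sums of the same type as $Y_{b,a}$, so the bounds \eqref{small} hold jointly for both. By \eqref{var}, $\E\sum_b\alpha_b^2=u^2+o(1)$.

Let $\Theta=\sum_b\{\phi(\alpha_b)-\E\phi(\alpha_b)\}$ with $\phi(\alpha)=\min\{\alpha^2,1\}$. Define $\Theta^\circ$ in the same way with $\phi(\alpha)=1\{|\alpha|>1\}$. We claim that for fixed $\theta,y\in\mathbb R$,
\begin{equation}\label{key}
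\limsup\,d\,\Pb\big(u(\cT_h-u)+\theta\Theta>y\big)\le Ce^{-x-y},
\end{equation}
with $C$ independent of $\theta$ and $y$, and that the same holds for $\Theta^\circ$.

Both functions satisfy $0\le\phi(\alpha)\le\min\{|\alpha|,\alpha^2\}$. They differ from $\alpha^2$ and from $0$, respectively, by at most $|\alpha|^3$. Add a bounded multiple of $\phi(\alpha_b)-\E\phi(\alpha_b)$ to $Y_{b,a}$. The additional third moments are bounded by fourth moments of block sums. The additional covariances are bounded by their third and fourth moments. So the array remains $o(1)$-small and $w_a$ increases by $o(1)$. The added terms lie in the training blocks, which meet no cell. Hence Lemma \ref{grid}(b) holds with $V_a+\theta\Theta/u$ in place of $V_a$.

Separating odd and even blocks shows that $\E e^{s\Theta}\to1$ for each fixed $s$. Thus $\Pb(|\theta\Theta|>u^2/4)=o(1/d)$. Outside this event and that of \eqref{early}, the event in \eqref{key} implies, by \eqref{sand}, that $V_a+\theta\Theta/u+R_a>u+(y-C)/u$ for some $a$. We apply Lemma \ref{grid}(b) at this level, with $\eta=\eta_0$ and $\delta=0$. With \eqref{sum} this proves \eqref{key}.

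Component $h$ raises an alarm when $u(\cT_h-u)>D:=u^2(\hat\sigma_h/\sigma_h-1)$. We have $\sum_b\E\alpha_b^4\to0$. Therefore, outside the event in \eqref{red}, $D\ge\min\{\Theta,0\}-o(1)$. Moreover $D\le\max\{\Theta,0\}+o(1)$ unless some $|\alpha_b|>1$, in which case $\Theta^\circ\ge1/2$.

Fix $\delta\in(0,1)$ and $\theta>0$. If $D<u(\cT_h-u)\le-\delta$, then $\Theta\le-\delta/2$ and
\[
u(\cT_h-u)-(1+\theta)\Theta>\theta\delta/2-o(1).
\]
If $\delta<u(\cT_h-u)\le D$, then $u(\cT_h-u)+\theta\max\{\Theta,\Theta^\circ\}>\theta\delta/2$. By \eqref{key} with $\theta\to\infty$, the probability that either case occurs for some $h$ tends to zero. So $\Pb(a_d(\widehat\cT_{m,d}-b_d)\le x)$ lies between the two probabilities $\Pb(\max_h\cT_h\le u\mp\delta/u)$, up to $o(1)$. Let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{unif}}

Put $\chi=BL^{5/2}/\sqrt m\to0$ and $\ell=\nu$. Now let $a=(h,j,k)$ range over all $h\le d$ and $0\le j,k\le Tm$, and let $V_a=U_k-U_j$ in component $h$. Then $\max_h\cT_h=\max_aV_a$ and $\log|\cA|\le CL$. Fix $K\ge1$, and let $Y_{b,a}$ be the contribution of block $b$ to $Y_a=KL^{3/2}V_a$. In Steps 1--3, constants may depend on $K$.

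\emph{Step 1: moments and truncation.} There are at most $Cm/L$ blocks, and the coefficients are at most $\lambda=CL^{3/2}/\sqrt m$. Lemma \ref{mom} gives $\|Y_{b,a}\|_{\exp}\le C\chi$ and
\begin{equation}\label{m1}
\sum_b\max_a\|Y_{b,a}\|_{2p+4}^8\le C\chi^6,\qquad\sum_b\max_a\E Y_{b,a}^4\le C\chi^2L^2,\qquad|\E Y_aY_{a'}Y_{a''}|\le C\chi L^2 .
\end{equation}
For $D_b=Y_{b,a}-Y_{b,a'}$, Lemma \ref{mom}(b) gives
\[
\E D_b^4\le3(\E D_b^2)^2+C\lambda^4B^2L,\qquad\E D_b^2\le C\lambda^2L\le C\chi^2/L,\qquad|\E D_bD_{b+1}|\le C\lambda^2 .
\]
The last bound implies $\sum_b\E D_b^2\le\Var(Y_a-Y_{a'})+CL^2$. Therefore
\begin{equation}\label{m2}
\mu_{aa'}:=\sum_b\E D_b^4\le C\chi^2\{L+\Var(Y_a-Y_{a'})/L\}.
\end{equation}

Clip each $Y_{b,a}$ to $[-1,1]$ and center it again. The resulting change $\xi_a$ in $Y_a$ satisfies $\E e^{s\xi_a}\le\exp(C_s\chi^6)$ for each fixed $s$. This follows from the first bound in \eqref{m1} and H\"older's inequality, on separating odd and even blocks. A union bound gives $\max_a|\xi_a|=o_\Pb(L)$. A mixed moment of order at most four changes by at most a constant times the eighth moments of the variables involved. So $\Cov Y$ changes by $O(\chi^6)$, and \eqref{m1} and \eqref{m2} persist. From now on we assume $|Y_{b,a}|\le2$.

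\emph{Step 2: interpolation.} Let $F(v)=\log\sum_ae^{v_a}$ and $\pi_a(v)=e^{v_a-F(v)}$. For an array $x_{aa'}$ put $\langle x\rangle_v=\sum_{a,a'}\pi_a(v)\pi_{a'}(v)x_{aa'}$. Let $g$ be a smooth non-increasing function that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. In this proof $f=g(F/L-y)$, and all bounds are uniform in $y$.

The derivatives of $F$ are joint cumulants under $\pi$. In particular $D^2F[x,x]=\frac12\langle(x_a-x_{a'})^2\rangle$, and
\begin{equation}\label{d4}
|D^4f(v)[x_1,\dots,x_4]|\le C\sum_{i\le4}\big\{L^{-1}\langle(x_{i,a}-x_{i,a'})^4\rangle_v+L^{-2}\langle x_{i,a}^4\rangle_v\big\}.
\end{equation}

Let $\Gamma$ be an independent centered Gaussian vector with the covariance of $Y$. Put $\bar\theta=\sqrt{1-\theta^2}$ and $R=\theta Y+\bar\theta\Gamma$. Gaussian integration by parts gives
\[
\tfrac{\bar\theta}2\,\E\langle\Var(Y_a-Y_{a'})\rangle_R=\E DF(R)[\Gamma]\le\E\max_a\Gamma_a\le CL^2 .
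\]
With \eqref{m2} this yields
\begin{equation}\label{m3}
\E\langle\mu\rangle_R\le C\chi^2L/\bar\theta .
\end{equation}

Apply the expansion \eqref{exp} to $\theta Y$ with $\zeta=\bar\theta\Gamma$. On its right side replace $V_3$ by $R$, which adds one more fourth order remainder. In each remainder, the weights $\pi_a$ at the intermediate point, at $V_4$ and at $R$ agree up to constant factors, since the blocks are bounded. Also $V_4$ is independent of the directions. The tensor $\sum_b\E[Y_b\otimes A_1\otimes(A_2-A_1/2)]$ has symmetrization $\frac12\E Y^{\otimes3}$, because \eqref{exp} is exact for cubic polynomials. By \eqref{m1}, \eqref{d4} and \eqref{m3},
\[
\tfrac d{d\theta}\E f(R)=\tfrac{\theta^2}2\,\E D^3f(R):\E Y^{\otimes3}+O(\chi^2/\bar\theta).
\]

\emph{Step 3: the third order term.} Write $g'$ for $g'(F/L-y)$. The tensor $D^3f$ differs from $D(L^{-1}g'D^2F)$ by one whose absolute entries sum to $O(L^{-2})$. By \eqref{m1},
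\[
\E D^3f(R):\E Y^{\otimes3}=\frac1{2L}\sum_{a,a',a''}\E\big[\partial_{a''}(g'\pi_a\pi_{a'})(R)\big]\,\E\big[(Y_a-Y_{a'})^2Y_{a''}\big]+O(\chi).
\]
Let $G_{aa'}=\sum_{|b-b'|\le2}D_bD_{b'}$. By the dependence structure of the blocks,
\[
\E[(Y_a-Y_{a'})^2Y_{a''}]=\Cov(G_{aa'},Y_{a''}),\qquad\Var G_{aa'}\le C\mu_{aa'}.
\]
Extend $\Gamma$ to a centered Gaussian family $(\Gamma,\Xi)$, independent of $Y$, with the covariances of $(Y,G)$. Integration by parts shows that the main term above equals $\E[g'\langle\Xi\rangle_R]/(2L\bar\theta)$. We have $\E\max_{a,a'}\Xi_{aa'}^2/\mu_{aa'}\le CL$, with $0/0=0$. By the Cauchy--Schwarz inequality and \eqref{m3}, the main term is $O(\chi\bar\theta^{-3/2})$. This is integrable in $\theta$, so
\[
|\E f(Y)-\E f(\Gamma)|\le C\chi .
\]

Let $V_a^W=W_h(\tau_k)-W_h(\tau_j)$. The covariances of $\Gamma$ and $KL^{3/2}V^W$ differ by $o(1)$, and the absolute entries of $D^2f$ sum to $O(1/L)$. Gaussian interpolation gives $\E f(\Gamma)-\E f(KL^{3/2}V^W)\to0$.

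\emph{Step 4: removing the smoothing.} Put $\cM'=\max_aV_a^W$. Since $0\le F(v)-\max_av_a\le CL$, we have shown that, uniformly in $y$,
\[
\Pb\Big(\cM'\le y-\frac C{K\sqrt L}\Big)-o(1)\le\Pb\big(\max_h\cT_h\le y\big)\le\Pb\Big(\cM'\le y+\frac C{K\sqrt L}\Big)+o(1),
\]
where $C$ does not depend on $K$. Moreover $\cM_d-\cM'=O_\Pb(\sqrt{L/m})=o_\Pb(L^{-1/2})$. It remains to show that $\cM'$ puts little mass on intervals of length $C/(K\sqrt L)$.

Let $\omega=\E\max_h|Z_h|$ and $t_0\in(0,1)$. Cover $[0,1]$ by $O(1/t_0)$ overlapping intervals of length $2t_0$. Doob's inequality and Gaussian concentration give
\[
\Big\|\max_h\sup_{|t-s|\le t_0}|W_h(t)-W_h(s)|\Big\|_4\le Ct_0^{1/4}\omega .
\]
The ratio $\omega/\max_h|Z_h|$ is tight, because $\omega\le\max_h|Z_h|+O_\Pb(1)$ and $\max_h|Z_h|\ge|Z_1|$. By scaling, $\omega/\cM'$ is tight as well. So outside an event whose probability tends to zero with $t_0$, uniformly in $m$, the maximum $\cM'$ is attained among the $V_a^W$ with variance at least $t_0$. By (B5), their maximum falls in an interval of length $C/(K\sqrt L)$ with probability at most $C/(K\sqrt{t_0})$. Let $K\to\infty$ and then $t_0\to0$. \qed

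\subsection{Proof of Theorem \ref{sharp}}

The examples add rare bursts to Gaussian noise. Note that $\log d\asymp L$. For a constant $A\ge1$ put
\[
\pi=d^{-1/2},\qquad n=\lceil A\log d\rceil,\qquad H=\tfrac14B\log d .
\]
Let $I_{t,h}$ be i.i.d.\ Bernoulli$(\pi)$ variables and $J_{t,h}=\max_{0\le i<n}I_{t-i,h}$. Let $N_{t,h}$ be standard normal, independent over $t$ and independent of the $I_{t,h}$. Define
\[
e_{t,h}=N_{t,h}+H(J_{t,h}-\E J_{t,h}).
\]
Assumption \ref{aS} holds because $\E e^{HJ_{t,h}/B}\le1+n\pi d^{1/4}\to1$. The bursts do not contribute to $\vartheta_{t,h,p}$ for $t\ge n$. For $t<n$ they contribute at most $H(2\pi)^{1/p}\le Cd^{-1/(4p)}\le C\beta^t$, where $\beta=e^{-1/(4pA)}$. Also $0\le\sigma_h^2-1\le2H^2n^2\pi=o(d^{-1/4})$. So Assumption \ref{aT} holds.

Call $h$ \emph{marked} if $I_{m+1,h}=1$ and $J_{1,h}=\dots=J_{m,h}=0$. Since $(m+n)\pi\to0$, components are marked independently with probability $(1+o(1))d^{-1/2}$. Below, $c$ does not depend on $A$.

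(a) Take the $N_{t,h}$ independent. With probability tending to one there is a marked component. Evaluate the detector of the first one at $j=0$ and $k=\min\{n,\lfloor\min(T,1)m\rfloor\}$. Its Gaussian part has variance at most one, so
\[
\cT_{m,d}\ge cHk^{1-\gamma}m^{\gamma-1/2}-O_\Pb(1)\ge c\min\{A^{1-\gamma}\chi_m,\sqrt m\}\sqrt{\log d}-O_\Pb(1).
\]
For large $A$ this exceeds $2b_d$ with probability tending to one.

(b) Split the components into $d'=\lfloor d^{1/4}\rfloor$ groups of nearly equal size. Components in one group share their Gaussian noise, and different groups are independent. By Lemma \ref{tail} and the bound on $\sigma_h^2-1$,
\[
\cM_d\le u_{d'}(0)+O_\Pb(L^{-1/2}).
\]
With probability tending to one, every group contains a marked component. Take $j=0$ and $k=\lfloor Tm\rfloor\ge n$. Choose the group in which the Gaussian part of $U_k$ is largest, and a marked component in it. Its bursts add at least $cHn/\sqrt m$ to $U_k$. Hence
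\[
\cT_{m,d}/\sqrt q\ge u_{d'}(0)-O_\Pb(L^{-1/2})+cA\,\frac{BL^{5/2}}{\sqrt m}\,L^{-1/2}.
\]
Asymptotically the $O_\Pb$ bounds do not depend on $A$. For large $A$ there is therefore a threshold that $\cT_{m,d}$ exceeds with probability at least $3/4$ and $\sqrt q\,\cM_d$ with probability at most $1/4$. \qed

\section{Auxiliary Gaussian inequalities}\label{sB}

Let $\Gamma$ be a centered Gaussian vector in $\mathbb R^n$, and let $A,A'$ be closed symmetric convex sets. Statements (B1)--(B3) extend to Brownian paths by approximation with finitely many time points.
\begin{enumerate}
\item[(B1)] (Royen \cite{Roy}) $\Pb(\Gamma\in A\cap A')\ge\Pb(\Gamma\in A)\Pb(\Gamma\in A')$.
\item[(B2)] (Anderson \cite{An}) For $v\in\mathbb R^n$, the function $z\mapsto\Pb(\Gamma+zv\in A)$ is even and non-increasing in $|z|$.
\item[(B3)] (Kolmogorov and Rozanov \cite{KR}) If all correlations between the linear spans of two jointly Gaussian families are at most $\varrho$, then so are all correlations between square integrable functions of the two families.
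\item[(B4)] (Slepian \cite{Sl}) For fixed variances, $\Pb(\max_a\Gamma_a\le y)$ does not decrease when the covariances increase.
\item[(B5)] (Nazarov; see \cite{Naz}) If all variances are at least $t_0>0$, then $\Pb(y<\max_a\Gamma_a\le y+\delta)\le\delta(\sqrt{2\log n}+2)/\sqrt{t_0}$ for all $y\in\mathbb R$ and $\delta>0$.
\end{enumerate}

\end{document}
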